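\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=3cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\id}{\operatorname{id}}

\title[Julia continua that are not arc-like]{Julia continua that are not arc-like,\\ and the sharpness of the bounded-slope condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

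\begin{abstract}
Rempe proved that the Julia continua of disjoint-type entire functions of bounded slope are exactly the arc-like continua with a terminal point. He left open whether the condition on the slope is needed. We show that it cannot be omitted, nor replaced by any weaker growth condition on the slope: if the slope is allowed to tend to infinity, however slowly, then there is a disjoint-type entire function none of whose Julia continua is arc-like. In fact, none of them is $\Gamma$-like for any finite graph $\Gamma$, and no arc-like continuum connects a point to infinity within the Julia set. The construction also gives a new proof of Hoehn's theorem that a plane continuum of span zero need not be arc-like.
\end{abstract}

\maketitle

\section{Introduction}

A transcendental entire function $f$ is of \emph{disjoint type} if it is hyperbolic and its Fatou set is connected. The Julia set $J(f)$ of such a function has uncountably many components, all of them unbounded. Adding the point $\infty$ to a component gives a \emph{Julia continuum} of $f$. These continua matter beyond the disjoint-type case, since every entire function with a bounded set of singular values behaves near infinity like a function of disjoint type \cite{Re09}.

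When $f$ has finite order, each Julia continuum is an arc \cite{Ba,RRRS}. In general, $J(f)$ need not contain any arc \cite{RRRS}, and all Julia continua may be pseudo-arcs \cite{Re16,BR}. The most complete description of the possibilities is due to Rempe \cite{Re16}. It involves the following notions.

\begin{defn}[Arc-like and $\Gamma$-like continua]
An \emph{$\eps$-map} is a continuous map whose fibres have diameter less than $\eps$. Let $\Gamma$ be a finite graph. A non-degenerate continuum is \emph{$\Gamma$-like} if it admits an $\eps$-map onto $\Gamma$ for every $\eps>0$. When $\Gamma$ is an interval, the continuum is called \emph{arc-like}.
\end{defn}

A point of a continuum $X$ is \emph{terminal} if the subcontinua containing it are totally ordered by inclusion. We say that $X$ has \emph{span zero} if every subcontinuum of $X\times X$ whose two projections coincide meets the diagonal. Arc-like continua have span zero \cite{Le}.

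\begin{defn}[Slope]
Let $\omega\colon[1,\infty)\to[1,\infty)$ be non-decreasing. An entire function $f$ has \emph{slope $O(\omega)$} if there is a curve $\gamma\colon[0,\infty)\to\C\setminus\{0\}$ with $f(\gamma(t))\to\infty$ and
\[ \limsup_{t\to\infty}\frac{|\arg\gamma(t)|}{\omega(|\gamma(t)|)\cdot\log|\gamma(t)|}<\infty \]
for a continuous branch of the argument. For bounded $\omega$, this is the \emph{bounded-slope} condition of \cite{RRRS,Re16}.
\end{defn}

Theorems~1.3 and~1.4 of \cite{Re16} state the following. Every Julia continuum has span zero, and $\infty$ is a terminal point of it. If $f$ has bounded slope, then its Julia continua are arc-like. Conversely, every arc-like continuum with a terminal point occurs as a Julia continuum of a function of bounded slope.

If the slope condition were superfluous, these results would classify all Julia continua. This does not follow from span zero alone, because Hoehn \cite{Ho11} has constructed a plane continuum of span zero that is not arc-like, answering a question of Lelek. In \cite[Section~1]{Re16}, Rempe raises the possibility that such a continuum could occur in a Julia set. Our main theorem shows that this happens as soon as the slope is allowed to be unbounded, and that it can happen in all Julia continua at once.

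\begin{thm}[Julia continua that are not arc-like]\label{thm:main}
Let $\omega\colon[1,\infty)\to[1,\infty)$ be non-decreasing and unbounded. There is a disjoint-type entire function $f$ of slope $O(\omega)$ with the following property.

Let $X\subset J(f)\cup\{\infty\}$ be a non-degenerate continuum containing $\infty$; for example, any Julia continuum of $f$. Then $X$ contains infinitely many pairwise disjoint non-degenerate continua that are not arc-like. Moreover, $X$ is not $\Gamma$-like for any finite graph $\Gamma$.
\end{thm}

This determines exactly which bounds on the slope suffice for Rempe's classification.

\begin{cor}[Bounded slope is optimal]\label{cor:sharp}
For a non-decreasing function $\omega\colon[1,\infty)\to[1,\infty)$, the following are equivalent.
\begin{enumerate}[(a)]
\item The function $\omega$ is bounded.
\item All Julia continua of all disjoint-type functions of slope $O(\omega)$ are arc-like.
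\item Every disjoint-type function of slope $O(\omega)$ has at least one arc-like Julia continuum.
\end{enumerate}
\end{cor}

\subsection*{Further consequences}
Theorem~\ref{thm:main} applies in particular to the invariant Julia continua of $f$. So the descriptions of bounded-address and periodic Julia continua in \cite[Theorems~2.5 and~2.7]{Re16} do not extend to unbounded slope either. The theorem also strengthens the counterexample of \cite{RRRS} to the strong form of Eremenko's conjecture, in which no point is joined to infinity by an arc in the Julia set: arcs may be replaced by arbitrary arc-like continua. Since Julia continua have span zero, we recover Hoehn's theorem. Finally, two singular values are enough to produce the phenomenon.

\begin{cor}[Two singular values]\label{cor:speiser}
There is a disjoint-type entire function with exactly two critical values and no finite asymptotic values that has a Julia continuum which is not arc-like.
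\end{cor}

We do not obtain an intrinsic description of all Julia continua. In particular, we do not decide whether every plane continuum of span zero with a terminal point occurs, or whether $J(f)$ can fail to contain even a bounded arc-like continuum.

\subsection*{Idea of the proof and earlier work}
In logarithmic coordinates, a tract is disjoint from its translates by $2\pi i\Z$. This is the source of span zero. It is easy to place a small triod inside a tract, but its forward images soon become too large to be disjoint from their translates. So, at every iterate, the obstruction to being arc-like has to be passed on to a new tree that avoids its own translates.

Our trees are stars with nine legs. Each leg of the new star is a zigzag that rises by $2\pi$ in each period. When pulled back, its long strokes wind many times around the old star and turn round at a place that depends on the leg. Meanwhile, its left ends drift slowly past three other legs of the old star. We show that any attempt to lay out such a zigzag along a line must unfold it at one of its turning places, and that the other zigzags cannot reach this place.

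Words that wind around a triod, legs that differ in where they turn, and a slowly drifting tip are all ideas from Hoehn's construction \cite{Ho11}. Hoehn also showed that a tree-like continuum that is not arc-like may have uncountably many disjoint copies in the plane \cite{Ho13}. Plane trees of small span that have no fine chain cover appear earlier in \cite{RSS}. We use no results from these papers. What is needed here is a version of the obstruction that survives a rigid translation, and that tolerates the uncontrolled pieces of path which conformal maps introduce; this is Proposition~\ref{prop:combs}. Building a tract recursively, with narrow gates to separate the stages, follows \cite{RRRS,Re16}. The passage to an entire function is Bishop's theorem \cite{Bi15}.

\subsection*{Structure of the article}
Section~\ref{sec:prelim} recalls how entire functions are obtained from models. Section~\ref{sec:combs} contains the combinatorial argument, and Section~\ref{sec:conformal} two lemmas on conformal maps. The model is built in Section~\ref{sec:construction}, and the results above are proved in Section~\ref{sec:topology}.

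\subsection*{Basic notation}
We write $\HH$ for the right half-plane, $\hat\HH$ for its closure in the sphere, and $U_\eta(A)$ for the Euclidean $\eta$-neighbourhood of a set $A$. A \emph{polygon} is the closure of a bounded Jordan domain with piecewise linear boundary.

A \emph{path} is a continuous map from a compact interval to $\C$. The reverse of $\gamma$ is $\bar\gamma$, and juxtaposition denotes concatenation. Two paths are \emph{$\eta$-close} if, after an increasing reparametrisation of one of them, their uniform distance is less than $\eta$. By uniform continuity, allowing non-decreasing surjective reparametrisations leads to the same notion.

\section{Preliminaries}\label{sec:prelim}

Set $H=\{\re z>15\}$. By a \emph{model} we mean a univalent function $G$, defined near $\overline H$, such that
\begin{itemize}
\item $\re G(w)\to+\infty$ as $w\to\infty$ in $\overline H$, and
\item $G(\overline H)$ is contained in $H$ and disjoint from its translates by $2\pi i\Z\setminus\{0\}$.
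\end{itemize}
Put $T=G(H)$, and let $F\colon T+2\pi i\Z\to H$ be the $2\pi i$-periodic extension of $G^{-1}$. In the terminology of \cite{Re16}, $F$ is a disjoint-type function in the class $\mathcal B^{\mathrm p}_{\log}$.

The \emph{Julia set} $J(F)$ is the closed set of points at which all iterates of $F$ are defined. Each $z\in J(F)$ has an \emph{address} $(s_n)_{n\geq0}$, the sequence of integers with $F^n(z)\in T+2\pi is_n$. The address is constant on connected subsets of $J(F)$. The set of points with address $(0,0,\dots)$ is non-empty, closed, connected and unbounded \cite[Section~3]{Re16}.

The following is due to Bishop \cite{Bi15,Bi17}, and relies on \cite[Theorem~3.1]{Re09}. See also \cite[Theorem~3.5]{Re16}.

\begin{thm}[Realisation of models]\label{thm:bishop}
Let $F$ be as above.
\begin{enumerate}[(a)]
\item There are a disjoint-type entire function $f$ and a quasiconformal homeomorphism $\psi\colon\C\to\C$ such that $J(f)=\psi(\exp J(F))$ and $f(\psi(e^z))=\psi(e^{F(z)})$ for $z\in J(F)$.
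\item There is a disjoint-type entire function $\tilde f$, with exactly two critical values and no finite asymptotic values, such that each component of $J(F)$ is homeomorphic to a component of $J(\tilde f)$.
\end{enumerate}
\end{thm}

\section{Stars and combs}\label{sec:combs}

We begin with a property of families of paths that rules out $\eps$-maps to the line, and that can be carried through an induction.

\begin{defn}[Layouts and independence]
Let $\beta_1,\dots,\beta_q$ be a list of paths, repetitions being allowed. An \emph{$\eps$-layout} of the list consists of continuous real functions $\phi_1,\dots,\phi_q$, defined on the respective parameter intervals, such that
\[ \phi_a(s)=\phi_b(t)\quad\Longrightarrow\quad|\beta_a(s)-\beta_b(t)|<\eps \]
for all $a,b$, including $a=b$. The range of $\phi_a$ is the \emph{shadow} of $\beta_a$. Shadows of subpaths are defined by restriction.

Now consider a family of paths, each having a \emph{colour} in $\Z/6\Z$. The family is \emph{$\eps$-independent} if its members have diameter at least $3\eps$ and the following holds. In every $\eps$-layout of a finite list of members, the shadow of each entry contains a point that does not lie in the shadow of any entry of a different colour. Such a point is called a \emph{mark} of the entry.
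\end{defn}

\begin{defn}[Stars]
A \emph{star} is a family of nine paths $\gamma_1,\dots,\gamma_9$, its \emph{legs}, that begin at a common \emph{centre} and have the colours
\[ 1,\ 2,\ 3,\ 4,\ 5,\ 6,\ 3,\ 4,\ 5, \]
respectively. It is \emph{embedded} if the legs are polygonal arcs that meet only at the centre, and occur there in the cyclic order of their indices. We use the same symbol for a star and for the union of its legs.
\end{defn}

\begin{obs}[Properties of independence]\label{obs:indep}\leavevmode
\begin{enumerate}[(a)]
\item An $\eps$-independent family is $\eps'$-independent for $0<\eps'<\eps$.
\item Let $2\eta<\eps$. If each member of a family is $\eta$-close to a path of the same colour in a fixed $\eps$-independent family, then the first family is $(\eps-2\eta)$-independent.
\item If the image of a family under a $\frac12$-Lipschitz map is $\eps$-independent, then the family is $2\eps$-independent.
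\item An $\eps$-independent star admits no $\eps$-map into $\R$.
\end{enumerate}
\end{obs}
\begin{proof}
In (a), (b) and (c), a layout of the kind to be tested yields an $\eps$-layout, with the same shadows, of paths from the family known to be $\eps$-independent. The bounds on diameters are clear.

In (d), an $\eps$-map would give an $\eps$-layout of $\gamma_1,\gamma_2,\gamma_3$ whose shadows have a common point. Among three intervals with a common point, one is covered by the other two. The corresponding leg would have no mark.
\end{proof}

Given a star $S$, let $\lambda\colon[0,\infty)\to\C$ be the curve that traverses
\[ \gamma_1\bar\gamma_1\,\gamma_2\bar\gamma_2\cdots\gamma_6\bar\gamma_6\,\gamma_1\bar\gamma_1\,\gamma_2\bar\gamma_2\cdots, \]
each pair $\gamma_\nu\bar\gamma_\nu$ taking unit time. Write $\lambda_n=\lambda|_{[0,n]}$. The loop $\tau_n=\lambda_n\bar\lambda_n$ is the \emph{tooth} of length $n$. Along it, the colours run through $1,2,\dots,n,\dots,2,1$ modulo $6$.

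\begin{defn}[Combs]\label{defn:comb}
Let $L,m\geq1$ and $N=(2L+3)(2m+1)$. An \emph{$(L,m)$-comb} of colour $c$ over $S$ is a path
\[ \kappa_0\,\tau_{n_0}\,\kappa_1\,\tau_{n_1}\cdots\tau_{n_{L-1}}\,\kappa_L \]
with the following properties.
\begin{enumerate}[(a)]
\item $n_j\geq N$ and $n_j\equiv c\pmod 6$ for all $j$.
\item Each \emph{link} $\kappa_j$ is a concatenation of at most $m$ paths of diameter less than $1/4$.
\item For each $\nu\in\{7,8,9\}$, there is $j<L$ with $\kappa_j=\gamma_\nu\bar\gamma_\nu$.
\end{enumerate}
\end{defn}

The remaining links are arbitrary, and need not lie in $S$. Note that a $1$-Lipschitz map sends an $(L,m)$-comb over $S$ to an $(L,m)$-comb over the image of $S$.

\begin{prop}[Combs inherit independence]\label{prop:combs}
Let $S$ be an $\eps$-independent star, where $\eps\geq1/4$. Then, for any $L$ and $m$, the family of all $(L,m)$-combs over $S$ is $\eps$-independent.
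\end{prop}
\begin{proof}
Combs contain legs of $S$, so they have diameter at least $3\eps$. Fix an $\eps$-layout of a finite list of combs. In this proof, a \emph{leg} means an occurrence of some $\gamma_\nu$ or $\bar\gamma_\nu$, either in a tooth of one of these combs or in one of the three links specified in (c). By restriction, we obtain an $\eps$-layout of all these legs. Choose a mark for each leg, and give it the colour of that leg. Marks of different colours are distinct.

Group the marks into \emph{blocks}, that is, maximal sets of consecutive marks of one colour. Number the blocks from left to right, and identify them with their numbers. Neighbouring blocks have different colours. The shadow of a leg is an interval that contains a mark of its own colour and no mark of another colour. Hence it meets exactly one block, which we call the block of the leg.

If two legs are consecutive in a comb, then the union of their shadows is an interval. So their blocks are equal if their colours agree, and are neighbours otherwise.

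Define a \emph{height} function on the blocks, up to an additive constant, by
\[ \hgt(b+1)-\hgt(b)=\begin{cases}\pm1&\text{if the colour of $b+1$ is that of $b$ plus $\pm1$,}\\ 0&\text{otherwise.}\end{cases} \]
Thus a step to a neighbouring block, in either direction, raises the height by $1$ if it raises the colour by $1$. Read from either end towards its middle, a tooth $\tau_n$ therefore passes through blocks $b_1,\dots,b_n$, each a neighbour of the previous one, with
\begin{equation}\label{eqn:ascent}
\hgt(b_k)=\hgt(b_1)+k-1 .
\end{equation}
We call this sequence an \emph{ascent}. Its terms are distinct, so it is monotone. The two ascents of a tooth end at the same block, and hence begin at the same height.

Set $D=2m+1$.

\smallskip\noindent\textbf{Claim 1.} \emph{The blocks met by the shadows of a link and of the legs adjacent to it differ by at most $D$.}

Suppose that the shadow of a subpath of diameter less than $1/4$ meets three blocks. Then it meets $b-1$ and $b+1$ for some $b$, and so contains the shadow of a leg whose block is $b$. Every point of this leg is within $\eps$ of the subpath. So the leg has diameter less than $2\eps+1/4\leq3\eps$, which is impossible. Consequently a link meets at most $2m$ blocks. Together with the adjacent legs it meets at most $2m+2$ blocks, and these are consecutive. This proves the claim.

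\smallskip
Call a block $p$ a \emph{summit} if there are blocks $a<p<a'$ such that
\[ \hgt\leq\hgt(p)\ \text{ on }[a,a']\qquad\text{and}\qquad \hgt(a),\ \hgt(a')<\hgt(p)-D. \]

\smallskip\noindent\textbf{Claim 2.} \emph{If the shadow of a comb meets a summit $p$, then $p$ has the colour of the comb.}

Suppose first that a link meets $p$. By Claim~1, an adjacent tooth has an ascent beginning at a block $b_1$ with $|b_1-p|\leq D$. As heights of neighbours differ by at most $1$, we have $b_1\in(a,a')$ and $\hgt(b_1)\geq\hgt(p)-D$. The ascent is too high to visit $a$ or $a'$, so it stays in $[a,a']$. But it reaches a height of at least $\hgt(p)-D+N-1>\hgt(p)$, a contradiction.

So $p=b_k$ for an ascent $b_1,\dots,b_n$ of some tooth of the comb. If $k<n$, then $b_{k+1}$ is a neighbour of $p$ that is higher than $p$, which is impossible. Hence $k=n$, and the colour of $p$ is $n$ modulo $6$. This is the colour of the comb.

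\smallskip\noindent\textbf{Claim 3.} \emph{The shadow of each comb contains a summit.}

Let $h_0$ be the height at which the first tooth of the comb begins. By Claim~1 and induction, all its ascents begin at heights within $LD$ of $h_0$, and all blocks met by its links have heights within $LD$ of $h_0$.

For $\nu\in\{7,8,9\}$, let $a_\nu$ be the block of the leg $\bar\gamma_\nu$ in the link from (c). These three blocks have colours $3$, $4$ and $5$. The ascent that follows the link begins at a neighbour $a_\nu+e_\nu$ of colour $1$, where $e_\nu=\pm1$. Its second block has colour $2$, and so differs from $a_\nu$. Hence the ascent is given by $b_k=a_\nu+ke_\nu$.

Two of the signs $e_\nu$ agree. Reflecting the line if necessary, we may assume that they equal $+1$. Let $a<a'$ be the two corresponding blocks. If $a'<a+N$, then $a'$ and $a'+1$ are consecutive terms of the ascent following $a$. As $a'+1$ has colour $1$, the block $a'$ would have colour $6$, which is not the case. So $a+N\leq a'$.

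Let $p$ be a block of maximal height in $[a,a']$. By \eqref{eqn:ascent},
\[ \hgt(p)\geq\hgt(a+N)\geq h_0-LD+N-1>h_0+LD+D. \]
Since $\hgt(a),\hgt(a')\leq h_0+LD$, the block $p$ is a summit. The shadow of the comb is an interval meeting $a$ and $a'$, so it contains $p$. This proves Claim~3.

\smallskip
By Claim~2, this summit has the colour of the comb and meets no shadow of a comb of another colour. Any of its points is therefore a mark of the comb.
\end{proof}

\section{Conformal maps onto thin domains}\label{sec:conformal}

A \emph{chart} is a homeomorphism from $\hat\HH$ onto a polygon that is conformal in $\HH$. We shall build our model from thin neighbourhoods of trees, joined by narrow tubes. The two lemmas below provide the necessary estimates.

\begin{lem}[Geodesics in thin trees]\label{lem:thin}
Let $Y$ be a finite polygonal tree and $\eta>0$. Let $B$ be a finite union of segments and polygons that meets $Y$ only in leaves. Then there is a polygon $W$ with
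\[ Y\subset W\subset U_\eta(Y)\qquad\text{and}\qquad W\cap B=Y\cap B \]
that has the leaves of $Y$ on its boundary and satisfies the following. The hyperbolic geodesic of the interior of $W$ between any two leaves is $\eta$-close to the arc joining them in $Y$.
\end{lem}
\begin{proof}
Given $\eta'>0$, let $W$ be a thin regular neighbourhood of $Y$, tapered to a point at each leaf. If $W$ is thin enough, then there is a retraction $P\colon W\to Y$ with the following properties: it moves points by less than $\eta'$, its fibres over the leaves are single points, and any two interior points in one fibre can be joined in the interior by a curve of length less than $\eta'$.

By the Gehring--Hayman theorem \cite[Theorem~4.20]{Po}, a hyperbolic geodesic segment in a simply connected domain is at most $K$ times as long as any curve in the domain with the same endpoints. Here lengths are Euclidean and $K$ is absolute.

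Let $\gamma\colon[0,1]\to W$ be the geodesic from a leaf $p$ to a leaf $q$. Let $\gamma^*(t)$ be the last point of the arc from $p$ to $q$ that is visited by $P\circ\gamma|_{[0,t]}$. Then $\gamma^*$ is a monotone parametrisation of this arc. Since $Y$ is a tree and $P\circ\gamma$ ends at $q$, for each $t$ there are $t_1\leq t\leq t_2$ with $P(\gamma(t_1))=P(\gamma(t_2))=\gamma^*(t)$. Hence $|\gamma(t)-\gamma^*(t)|\leq(K+1)\eta'$, and it suffices to take $\eta'$ small.
\end{proof}

\begin{lem}[Joining two charts]\label{lem:glue}
Let $g$ and $h$ be charts with disjoint images $W$ and $W'$. Let $c$ be a polygonal arc from $g(\infty)$ to $h(0)$ that meets $W\cup W'$ only in its endpoints, and let $\eta>0$.

For every sufficiently large $r$, there are arbitrarily large numbers $R>r^2$ for which the following holds. There is a chart $\tilde g$ with $\tilde g(\infty)=h(\infty)$, whose image consists of $W$, $W'$ and a tube around $c$ contained in $U_\eta(c)$, such that
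\begin{align*}
|\tilde g(z)-g(z)|&<\eta &&\text{if }|z|\leq r,\\
\tilde g(z)&\in U_\eta(c) &&\text{if }r\leq|z|\leq R/r,\\
|\tilde g(z)-h(z/R)|&<\eta &&\text{if }|z|\geq R/r.
\end{align*}
\end{lem}
\begin{proof}
Form polygons $\Omega_j$ by joining $W$ to $W'$ with tubes that shrink to $c$. Let $G_j$ be the chart onto $\Omega_j$ with $G_j(1)=g(1)$ and $G_j(\infty)=h(\infty)$. There are numbers $t_j\to\infty$ such that $g(iy)\in\partial\Omega_j$ for $|y|\leq t_j$, and $h(iy)\in\partial\Omega_j$ for $|y|\geq1/t_j$. By reflection in the imaginary axis,
\[ \psi_j=G_j^{-1}\circ g\qquad\text{and}\qquad\chi_j=G_j^{-1}\circ h \]
extend to univalent maps of $\{|z|<t_j\}$ and $\{|z|>1/t_j\}\cup\{\infty\}$, respectively. Their images are disjoint.

The maps $\psi_j$ fix $\pm1$. By Koebe's distortion theorem they form a normal family. Every limit is a univalent entire function fixing $\pm1$, so $\psi_j\to\id$ locally uniformly.

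We have $\chi_j(z)=R_jz+O(1)$ at infinity, with $R_j>0$, and $\chi_j$ omits the value $1$. So $z\mapsto R_j/(\chi_j(1/z)-1)$ is a normalised univalent function on $\{|z|<t_j\}$, and likewise tends to the identity. Also $\chi_j(1)\to\infty$, because the images of the $\psi_j$ exhaust the plane. It follows that $R_j\to\infty$, and that $\chi_j/R_j\to\id$ locally uniformly on the sphere minus the origin.

Now fix $r$ so large that $g(\{|w|\geq r/2\})$ and $h(\{|w|\leq2/r\})$ lie in $U_\eta(c)$. For large $j$, the first and third estimates hold for $\tilde g=G_j$ and $R=R_j$, by uniform continuity of $g$ and $h$ on $\hat\HH$. If $r\leq|z|\leq R_j/r$ and $j$ is large, then $z$ lies neither in $\psi_j(\{|w|\leq r/2\})$ nor in $\chi_j(\{|w|\geq2/r\})$. So $G_j(z)$ lies in the tube or in one of the two small sets above. This is the second estimate.
\end{proof}

\section{Construction of the tract}\label{sec:construction}

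Fix an unbounded function $\omega$ as in Theorem~\ref{thm:main}. We shall construct a polygonal curve $\alpha\subset\overline\HH$ from $0$ to $\infty$ that is disjoint from its translates by $2\pi i\Z\setminus\{0\}$. The open region $V\subset\HH$ between $\alpha-2\pi i$ and $\alpha$ is then also disjoint from its translates, and it will contain our tract.

There will be a sequence $\rho_0<\rho_1<\dots$, tending to infinity, such that $\alpha$ meets the line $\re z=\rho_k$ only at the point $\rho_k$. These lines cut $V$ into \emph{rooms}
\[ V_k=V\cap\{\rho_{k-1}<\re z<\rho_k\}\qquad(k\geq1). \]

\begin{prop}[Properties of the construction]\label{prop:construction}
There are $\alpha$ and $(\rho_k)$ as above, a univalent map $G\colon\HH\to V\cap\{\re z\geq20\}$ and embedded stars $S_k\subset V_k$ such that the following hold for all $k\geq1$.
\begin{enumerate}[(a)]
\item Let $z\in V$. If $\re z\geq20$, then $|\im z|\leq\omega(\re z)\cdot\re z$. If $\re z\leq\rho_k$, then $|\im z|\leq\rho_k$.
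\item If $|w|\geq\rho_{k+1}-1$, then $\re G(w)>\rho_k-1$.
\item The real parts of $S_k$ lie in $(\rho_{k-1}+1,\rho_k-1)$, and $S_1$ is $\frac13$-independent.
\item There are $L$ and $m$, depending on $k$, with the following property. If $\sigma$ is a leg of $S_{k+1}$ and $t\in[-2\rho_k,2\rho_k]$, then $G\circ(\sigma+it)$ is $\frac1{100}$-close to an $(L,m)$-comb over $S_k$ of the same colour as $\sigma$. Both paths lie in $U_{1/100}(S_k)$.
\end{enumerate}
\end{prop}

\subsection*{Overview of the recursive construction}
The map $G$ is a limit of charts $g_k$. At stage $k$ we extend the chart $g_{k-1}$ through the room $V_k$. First we attach a thin neighbourhood of the last three legs of $S_k$. This determines the scale at which $S_{k+1}$ will be placed, and with it the links and the number of teeth. Only then do we know how long the teeth must be, and we attach a channel that winds around the first six legs sufficiently often. Finally we draw $S_{k+1}$ and the next piece of $\alpha$.

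Throughout, $\delta>0$ is a small absolute constant, fixed at the end of the section. All constants implied by $O(\delta)$ are absolute. When Lemma~\ref{lem:glue} is used for the $n$-th time, we take $\eta<2^{-n}\delta$. We also take $\eta$ so small that the tube lies in $V$ and avoids the sets that the arc $c$ is required to avoid. At stage $k$, we always take $r\geq\rho_k$.

\subsection*{Details of the recursive construction}
Let $\rho_0=30$ and $\rho_1=40$, and let $\alpha$ begin with the segment $[0,40]$. Let $S_1$ consist of nine segments of length $1$ that leave $35-\pi i$ at equal angles. The tip of each leg has distance greater than $1/3$ from the other legs. So its value in any $\frac13$-layout is a mark, and $S_1$ is $\frac13$-independent.

At the beginning of stage $k\geq1$, we know $\rho_k$, the curve $\alpha$ up to the point $\rho_k$, and the star $S_k$. We also have a chart $g_{k-1}$ whose image lies in $V\cap\{20<\re z\leq\rho_{k-1}\}$ and meets the line $\re z=\rho_{k-1}$ only at $g_{k-1}(\infty)=\rho_{k-1}-\pi i$. Any such chart serves as $g_0$.

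Let $o$ be the centre of $S_k$, let $\gamma_1,\dots,\gamma_9$ be its legs, and put $S'=\gamma_1\cup\dots\cup\gamma_6$.

\smallskip\noindent\textbf{I1. The last three legs.}
Let $I=[o,\zeta]$ be an initial segment of $\gamma_8$ of length less than $\delta$. Remove it from $\gamma_8$. Detach $\gamma_7$ and $\gamma_9$ from $o$, and attach them instead to a point of $\gamma_8$ just beyond $\zeta$. Finally, add one short edge ending at a new leaf $e$. This yields a polygonal tree $Y\subset V_k\cap U_\delta(S_k)$ that meets $S'\cup I$ only at $\zeta$. Its leaves are $\zeta$, $e$ and the tips $p_7,p_8,p_9$ of the three legs. The arc in $Y$ from $p_\nu$ to $\zeta$ is $O(\delta)$-close to $\bar\gamma_\nu$.

Apply Lemma~\ref{lem:thin} to $Y$, with $B=S'\cup I\cup\partial V_k$ and $\eta=\delta$. Let $h$ be a chart onto the resulting polygon with $h(\infty)=\zeta$ and $h(0)=e$. Define $y_\nu\in\R$ by $h(iy_\nu)=p_\nu$. The geodesic from $p_\nu$ to $\zeta$ is the image of a horizontal ray. After replacing $h(z)$ by $h(sz)$ for a small $s>0$, which rescales the $y_\nu$, we may therefore assume that
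\begin{equation}\label{eqn:tips}
x\mapsto h(x+iy_\nu),\quad x\in[1,\infty],\quad\text{is $O(\delta)$-close to }\bar\gamma_\nu\qquad(\nu=7,8,9).
\end{equation}
Fix $A>1+\max|y_\nu|$. Then fix $Q>2+A/\delta$ such that $|h(z)-\zeta|<\delta$ for $|z|\geq Q$.

\smallskip\noindent\textbf{I2. The scale.}
The union of $S'$, $I$ and the image of $h$ does not separate $V_k$. So we may join $g_{k-1}(\infty)$ to $e$ by a polygonal arc $c$ in $V_k$ that starts horizontally and otherwise avoids this union. Lemma~\ref{lem:glue} gives a chart $g'$ with $g'(\infty)=\zeta$, and a number $R$, such that
\begin{equation}\label{eqn:scale}
|g'(z)-h(z/R)|<\delta\qquad(|z|\geq R).
\end{equation}
The number $R$ can be taken as large as we please, while $h$, $A$ and $Q$ remain fixed. We require that
\begin{equation}\label{eqn:R}
R>\rho_k/\delta\qquad\text{and}\qquad\omega(R/2)\geq4A,
\end{equation}
and impose one more lower bound in the next step. This is the only place where we use that $\omega$ is unbounded.

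\smallskip\noindent\textbf{I3. The combs.}
Put $M=\lceil AR/2\pi\rceil$, $L=2M$ and $t_j=2\pi(j-M)$. For $0\leq j\leq L$, let $\mu_j$ be the path
\[ x\mapsto h(x+it_j/R),\qquad x\in[1,\infty], \]
followed by the segment from $\zeta$ to $o$. If $R$ is large, then by \eqref{eqn:tips} and uniform continuity of $h$ there are distinct indices $j_7,j_8,j_9\in\{1,\dots,L-1\}$ such that $\mu_{j_\nu}$ is $O(\delta)$-close to $\bar\gamma_\nu$. Define
\[ \kappa_0=\mu_0,\qquad\kappa_L=\bar\mu_L,\qquad\kappa_{j_\nu}=\gamma_\nu\bar\gamma_\nu,\qquad\text{and}\qquad\kappa_j=\bar\mu_j\mu_j\ \text{ for all other $j$}. \]
Choose $m$ such that each $\kappa_j$ is a concatenation of at most $m$ paths of diameter less than $1/4$.

Now let $N$ be as in Definition~\ref{defn:comb}. Choose integers $n_{j,\nu}\geq N$, for $0\leq j<L$ and $1\leq\nu\leq9$, that increase strictly in the lexicographic order of $(j,\nu)$, and such that $n_{j,\nu}$ is congruent to the colour of $\gamma_\nu$ modulo $6$. Then
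\[ \beta_\nu=\kappa_0\,\tau_{n_{0,\nu}}\,\kappa_1\cdots\tau_{n_{L-1,\nu}}\,\kappa_L \]
is an $(L,m)$-comb over $S_k$ with the colour of $\gamma_\nu$. It lies within $O(\delta)$ of $S_k$. Let $n_*$ be the largest of the $n_{j,\nu}$.

\smallskip\noindent\textbf{I4. The spiral.}
The image of $g'$ is disjoint from $S'$ and meets $I$ only at $\zeta$. The segment $I$ reaches $o$ between $\gamma_6$ and $\gamma_1$. Draw a polygonal arc in $V_k$ that starts at $\zeta$, follows $I$ almost to $o$, and then spirals inwards around $S'$, passing round $\gamma_1,\gamma_2,\dots$ in turn until it has passed $n_*$ legs. If the spiral is tight enough, then this arc is $O(\delta)$-close to $\lambda_{n_*}$ and meets the image of $g'$ only at $\zeta$.

The union of this arc with the image of $g'$ meets $\partial V_k$ in a single segment and does not separate $V_k$. Hence we can continue the arc within $V_k$, avoiding this union, until it ends at $\rho_k-\pi i$. (The continuation is allowed to cross $S'$.) Call the whole arc $\xi$.

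Let $c'$ be an initial segment of $\xi$ of length less than $\delta$. Apply Lemma~\ref{lem:thin} to the rest of $\xi$, with $\eta=\delta$ and with $B$ the union of $c'$, $\partial V_k$ and the image of $g'$. This gives a chart $h'$ with $h'(\infty)=\rho_k-\pi i$ such that $h'(0)$ is the endpoint of $c'$ and $h'|_{[0,\infty]}$ is $O(\delta)$-close to $\xi$.

Let $g_k$ be obtained by joining $g'$ to $h'$ along $c'$, using Lemma~\ref{lem:glue} with a large $r>(Q+2A)R$. It has the properties required at the beginning of the next stage. By \eqref{eqn:scale},
\begin{equation}\label{eqn:near}
g_k(z)=h(z/R)+O(\delta)\qquad(R\leq\re z\leq QR,\ |\im z|\leq2AR).
\end{equation}
As $x$ increases from $QR$, the point $g_k(x)$ first stays within $O(\delta)$ of $\zeta$, and then follows a rescaling of $h'$ to within $\delta$. So $g_k|_{[QR,\infty]}$ is $O(\delta)$-close to $\xi$. In particular, there is a continuous, strictly increasing function $\theta\colon[0,n_*]\to[QR,\infty)$ with $\theta(0)=QR$ and
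\begin{equation}\label{eqn:far}
g_k(\theta(s))=\lambda(s)+O(\delta)\qquad(0\leq s\leq n_*).
\end{equation}

\smallskip\noindent\textbf{I5. The next star and the next room.}
For $0\leq j\leq L+1$ and $0\leq\nu\leq9$, choose numbers $a_{j,\nu}\in[R,R+1]$ and $b_{j,\nu}>R+1$ as follows. Both families increase strictly in lexicographic order, with the exception that $a_{0,1}=\dots=a_{0,9}$. Furthermore,
\[ b_{j,\nu}=\theta(n_{j,\nu})\qquad\text{whenever $j<L$ and $\nu\geq1$}. \]
Let $u_\nu$ be the function obtained by linear interpolation from the values
\[ u_\nu(t_j)=a_{j,\nu},\qquad u_\nu(t_j+\pi)=b_{j,\nu}. \]
We consider $u_0$ on $[t_0,t_{L+1}+\pi]$, and the other $u_\nu$ on $[t_0,t_L]$. Comparing values at the break points, we see that $u_0(y)<u_0(y+2\pi)$ wherever both sides are defined, and that
\begin{equation}\label{eqn:order}
u_0(y)<u_1(y)<\dots<u_9(y)<u_0(y+2\pi)\qquad(t_0\leq y\leq t_L),
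\end{equation}
except that $u_1,\dots,u_9$ agree at $t_0$. Let $\sigma_\nu$ be the zigzag $y\mapsto u_\nu(y)+iy$. Then $\sigma_1,\dots,\sigma_9$ form an embedded star; this is $S_{k+1}$.

The zigzag $\sigma_0$ is disjoint from its translates by $2\pi i\Z\setminus\{0\}$. It begins at its unique leftmost point and ends at its unique rightmost point. Continue $\alpha$ from $\rho_k$ along the real axis to $R/2$, then by a segment to the beginning of $\sigma_0$, then along $\sigma_0$, then by a segment to the real point $b_{L+1,0}+1$, and then along the real axis to $\rho_{k+1}$. The pieces other than $\sigma_0$ are graphs over intervals of the real axis that do not overlap each other or the projection of $\sigma_0$. So $\alpha$ remains disjoint from its translates. We take $\rho_{k+1}$ larger than $b_{L+1,0}+2AR+2$, and so large that
\begin{equation}\label{eqn:growth}
\re g_k(w)>\rho_k-\tfrac12\qquad(|w|\geq\rho_{k+1}-1).
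\end{equation}

For $y\in[t_0,t_L]$, the horizontal segment from $u_0(y)+iy\in\alpha$ to $u_0(y+2\pi)+iy\in\alpha-2\pi i$ meets no translate of $\alpha$ in its interior. So its interior lies in $V$, and \eqref{eqn:order} shows that $S_{k+1}\subset V_{k+1}$. This completes stage $k$.

\subsection*{Analysis of the construction}

\begin{proof}[Proof of Proposition~\ref{prop:construction}]
Part (c) holds by construction. To prove (a), consider a point $z\in V$ with $\rho_k\leq\re z\leq\rho_{k+1}$. If $\re z\leq R/2$, then $|\im z|\leq2\pi$. Otherwise, by \eqref{eqn:R},
\[ |\im z|\leq AR+7\pi\leq2AR\leq\omega(\re z)\cdot\re z. \]
Since also $2AR<\rho_{k+1}$, and $|\im z|\leq2\pi$ to the left of $\rho_1$, part (a) follows.

By our choices of $\eta$ and $r$, the charts $g_k$ converge uniformly on bounded subsets of $\HH$ to a holomorphic function $G$, and
\begin{equation}\label{eqn:limit}
|G(z)-g_k(z)|<\delta\qquad(|z|\leq\rho_{k+1}).
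\end{equation}
Each use of Lemma~\ref{lem:glue} after stage $k$ either changes a given value by less than $\eta$, or replaces it by a point of real part greater than $\rho_k-\eta$. So (b) follows from \eqref{eqn:growth}. In particular, $G$ is not constant. By Hurwitz's theorem, $G$ is univalent and takes its values in $V\cap\{\re z\geq20\}$.

The domain $V$ contains no disc of radius greater than $\pi$. So Koebe's quarter theorem gives
\begin{equation}\label{eqn:koebe}
|G'(z)|\leq\frac{2\pi}{\re z}\qquad(z\in\HH).
\end{equation}

To prove (d), we use the notation of stage $k$. Let $1\leq\nu\leq9$ and $|t|\leq2\rho_k$. Consider the edge of $\sigma_\nu+it$ on which the real part increases from $a_{j,\nu}$ to $b_{j,\nu}$, and let $z=x+iy$ be a point of this edge.

If $x\leq QR$, then we move $z$ vertically to $x+it_j$, a distance of at most $2\rho_k+\pi$. By \eqref{eqn:koebe} and \eqref{eqn:R}, this changes $G$ by $O(\delta)$. Hence, by \eqref{eqn:limit} and \eqref{eqn:near},
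\[ G(z)=h\bigl((x+it_j)/R\bigr)+O(\delta). \]
If $x\geq QR$, then we move $z$ vertically to the real axis, a distance of at most $4AR$. This changes $G$ by at most $8\pi A/Q=O(\delta)$. Hence, by \eqref{eqn:limit} and \eqref{eqn:far},
\[ G(z)=\lambda(\theta^{-1}(x))+O(\delta). \]
The part of $\mu_j$ beyond the parameter $Q$ lies within $O(\delta)$ of $o$. Starting at real part $a_{j,\nu}$ rather than $R$ causes a further error of $O(\delta)$, by \eqref{eqn:koebe}. So the image of the edge is $O(\delta)$-close to $\mu_j\lambda_{n_{j,\nu}}$. In the same way, the image of the next edge is $O(\delta)$-close to $\bar\lambda_{n_{j,\nu}}\bar\mu_{j+1}$.

Concatenating, and using the choice of the $j_\nu$, we find that $G\circ(\sigma_\nu+it)$ is $O(\delta)$-close to $\beta_\nu$. Both paths lie within $O(\delta)$ of $S_k$. As the implied constants are absolute, we can fix $\delta$ so small that (d) holds.
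\end{proof}

\section{Topology of the Julia continua}\label{sec:topology}

The map $G$ from Proposition~\ref{prop:construction} is a model in the sense of Section~\ref{sec:prelim}. Let $F$ be the associated function. By \eqref{eqn:koebe}, $G$ is $\frac12$-Lipschitz on $H$.

\begin{lem}[Independence of the stars]\label{lem:stars}
Every $S_k$ is $\frac13$-independent.
\end{lem}
\begin{proof}
This holds for $k=1$. Suppose that it holds for $k$. By Propositions~\ref{prop:combs} and~\ref{prop:construction}(d) and Observation~\ref{obs:indep}(b), the star $G(S_{k+1})$ is $(\frac13-\frac1{50})$-independent. Now apply parts (c) and (a) of Observation~\ref{obs:indep}.
\end{proof}

\begin{thm}[Unbounded connected subsets of the model]\label{thm:model}
Every closed, connected and unbounded set $E\subset J(F)$ contains infinitely many pairwise disjoint continua that admit no $\frac14$-map into $\R$.
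\end{thm}
\begin{proof}
Let $(s_n)$ be the address of $E$. Define maps $\Pi_n\colon H\to H$ by
\[ \Pi_0=\id,\qquad\Pi_{n+1}(w)=\Pi_n(G(w)+2\pi is_n). \]
Then $\Pi_n$ is $2^{-n}$-Lipschitz, and $\Pi_n\circ F^n=\id$ on $E$.

Fix $z\in E$, and $q\geq1$ with $|z|\leq\rho_q-1$. Since $F^n(z)-2\pi is_n=G(F^{n+1}(z))$, induction and Proposition~\ref{prop:construction}(b) show that $|F^n(z)|\leq\rho_{q+n}-1$ for all $n$. As $F^n(z)-2\pi is_n\in V$, part (a) of the same proposition gives
\begin{equation}\label{eqn:address}
|2\pi s_n|\leq2\rho_{q+n}\qquad(n\geq0).
\end{equation}
Now fix $p>q$, and consider the stars
\[ Z_n=\Pi_n(S_{p+n}+2\pi is_n)\qquad(n\geq0). \]

By \eqref{eqn:address}, we may apply Proposition~\ref{prop:construction}(d) with $k=p+n$ and $t=2\pi s_{n+1}$. Translating by $2\pi is_n$ and applying $\Pi_n$, we see that each leg of $Z_{n+1}$ is $(2^{-n}/100)$-close to an $(L,m)$-comb over $Z_n$ of the same colour. We also see that $Z_{n+1}\subset U_{2^{-n}/100}(Z_n)$.

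The star $Z_0$ is $\frac13$-independent by Lemma~\ref{lem:stars}. By Proposition~\ref{prop:combs} and Observation~\ref{obs:indep}(b), the constant of independence decreases by at most $2^{-n}/50$ from $Z_n$ to $Z_{n+1}$, as long as it is at least $\frac14$. Since $\frac13-\frac1{25}>\frac14$, all $Z_n$ are $\frac14$-independent. They all lie in $U_{1/50}(Z_0)$. Let $K_p$ be the Hausdorff limit of a subsequence of $(Z_n)$. It is a continuum, and by Proposition~\ref{prop:construction}(c), the $K_p$ for different $p$ are pairwise disjoint.

Suppose that $K_p$ admits a $\frac14$-map into $\R$. Extend this map continuously to the plane. By compactness, the extension is still a $\frac14$-map on a small closed neighbourhood of $K_p$. This neighbourhood contains some $Z_n$, contradicting Observation~\ref{obs:indep}(d).

It remains to show that $K_p\subset E$. Put $k=p+n$ and $E_n=F^n(E)-2\pi is_n$. This is a connected subset of $V$. It is unbounded because $\Pi_n$ is Lipschitz, and it contains a point of real part less than $\rho_{q+n}\leq\rho_{k-1}$. So it has points on both sides of the strip $\Sigma=\{\rho_{k-1}<\re w<\rho_k\}$.

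Let $w\in V_k$. The point $w+2\pi i$ lies above $\overline{V_k}$ in $\Sigma$, and $w-2\pi i$ lies below it. Hence the segment $[w-2\pi i,w+2\pi i]$ can be extended, without meeting $V$ again, to a curve in $\Sigma$ that tends to infinity both upwards and downwards. This curve separates the two sides of $\Sigma$, so $E_n$ meets the segment. Thus every point of $S_k$ is within $2\pi$ of $E_n$, and every point of $Z_n$ is within $2\pi\cdot2^{-n}$ of $E$. As $E$ is closed, $K_p\subset E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f$ and $\psi$ be given by Theorem~\ref{thm:bishop}(a). Conjugating $f$ by a translation, we may assume that $\psi(0)=0$.

Let $X$ be as in the statement. By the boundary bumping theorem \cite[Theorem~5.6]{Na}, any component of $X\setminus\{\infty\}$ is a closed, connected and unbounded subset of $J(f)$. The map $\psi\circ\exp$ is proper and injective on $\overline T$, and maps $J(F)\cap T$ onto $J(f)$. So this component is the homeomorphic image of a set $E$ as in Theorem~\ref{thm:model}. Hence $X$ contains infinitely many pairwise disjoint continua, each of which fails to admit an $\eps$-map into $\R$ for some $\eps>0$. These continua are non-degenerate and not arc-like.

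Suppose that $X$ is $\Gamma$-like, where $\Gamma$ has $v$ vertices. Choose $v+1$ of these continua. For small $\eps$, their images under an $\eps$-map $X\to\Gamma$ are pairwise disjoint. So one of the images contains no vertex, and lies in an open edge. The corresponding continuum then admits an $\eps$-map into $\R$. For sufficiently small $\eps$, this is a contradiction.

Finally, we estimate the slope. Let $\Psi\colon\C\to\C$ be a lift of $\psi$, so that $\exp\circ\Psi=\psi\circ\exp$. It is quasiconformal and commutes with translation by $2\pi i$. By quasisymmetry, $|\Psi(z)-\Psi(z')|$ is therefore uniformly bounded for $|z-z'|\leq2\pi$. Since $\Psi-\id$ is periodic, it follows that
\[ |\Psi(z)-z|\leq C(1+|\re z|) \]
for some $C>0$. The same holds for $\Psi^{-1}$. Thus, for $z\in T$ with large real part and $w=\Psi(z)$, we have $\re z=O(\re w)$. In particular $\re z\leq|e^w|$, and Proposition~\ref{prop:construction}(a) gives
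\begin{equation}\label{eqn:slope}
|\im w|=O\bigl(\omega(|e^w|)\cdot\re w\bigr).
\end{equation}

Let $E_0\subset T$ be the set of points with address $(0,0,\dots)$. As $z\to\infty$ in $E_0$, we have $\re F(z)\to\infty$, and hence $f(e^{\Psi(z)})=\psi(e^{F(z)})\to\infty$. Cover the closed set $\Psi(E_0)$ by a locally finite family of discs centred on it, of radius at most $1$, on each of which $f\circ\exp$ varies by less than $1$. Their intersection graph is infinite, connected and locally finite. By K\H{o}nig's lemma, their union contains a curve that tends to infinity. Along this curve $f\circ\exp\to\infty$. The estimate \eqref{eqn:slope} persists on it, because $\re z=O(\re w)$ is unaffected by a bounded change of $w$. The image of the curve under $\exp$ shows that $f$ has slope $O(\omega)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sharp}]
That (a) implies (b) is \cite[Theorem~1.3]{Re16}, and (b) clearly implies (c). If (a) fails, then so does (c), by Theorem~\ref{thm:main}.
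\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:speiser}]
Let $\tilde f$ be given by Theorem~\ref{thm:bishop}(b). By Theorem~\ref{thm:model}, some component of $J(\tilde f)$ contains a non-degenerate continuum that is not arc-like. Non-degenerate subcontinua of an arc-like continuum are arc-like, so the corresponding Julia continuum is not arc-like.
\end{proof}

\end{document}
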